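\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\LR}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\title[Rotating fluids without vertical viscosity]{Global well-posedness for rapidly rotating fluids without vertical viscosity on arbitrary periodic boxes}
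\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fast rotation is known to prevent singularities for the three-dimensional Navier--Stokes equations on any periodic box. When the viscosity acts only in the horizontal directions, the corresponding results have required arithmetic conditions on the periods and data with zero horizontal average.

We remove both restrictions. For every box and every initial velocity in $H^1$, there is a unique global solution as soon as the rotation speed exceeds a fixed power of the size of the data. The threshold does not depend on the aspect ratios. The proof applies a normal form reduction directly to the enstrophy, without passing to the resonant limit system. It combines a power-saving count of near resonances with a pointwise correction of the enstrophy that loses no vertical derivative.
\end{abstract}

\maketitle
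\tableofcontents

\section{Introduction}

This article is concerned with the Cauchy problem for the rotating Navier--Stokes equations with anisotropic viscosity,
\begin{equation}\label{NSC}
\left\{\begin{aligned}
&\p_tu+u\cdot\nabla u+\Omega\, e_3\times u+\nabla p=\Delta_hu+\nu\p_3^2u,\qquad (t,x)\in(0,\infty)\times\T,\\
&\dv u=0,\qquad u|_{t=0}=u_0 .
\end{aligned}\right.
\end{equation}
Here $\Omega\in\R$ is the Coriolis parameter, $0\le\nu\le1$, and the subscript $h$ refers to the first two coordinates. The domain $\T$ is the product of a flat two-dimensional torus and a circle. We write $\Gamma=\Gamma_h\times\Gamma_v\subset\R^2\times\R$ for its lattice of frequencies and choose the unit of length so that
\begin{equation}\label{lattice}
|\xi|\ge1\qquad\text{for all }\xi\in\Gamma\setminus\{0\}.
\end{equation}
Every rectangular box with periods at most $2\pi$ satisfies \eqref{lattice}. Integrals are taken with respect to the normalized measure on $\T$, and $\|\cdot\|$ is the $L^2$ norm.

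Our interest is in the case $\nu=0$. It is the limiting case of the geophysical models in which the vertical eddy viscosity is much smaller than the horizontal one; see \cite{CDGG06}. The equation then has neither smoothing nor decay. Indeed, let $J$ be the rotation by a right angle in the horizontal plane. For any horizontal field $U(x_3)$, the inertial oscillation $e^{-\Omega tJ}U(x_3)$ is an exact solution.

On $\R^3$, Chemin, Desjardins, Gallagher and Grenier \cite{CDGG00} constructed global solutions for $\nu=0$ and large $|\Omega|$ by means of the dispersion of inertial waves. See Iftimie \cite{I02} for uniqueness, and Feng, Wang and Wu \cite{FWW} for a recent extension to fractional horizontal dissipation.

In a periodic box the waves do not disperse, and they interact through resonant triads. For $\nu=1$, Babin, Mahalov and Nicolaenko \cite{BMN97,BMN99} proved global regularity for large $|\Omega|$ on every box; see also \cite{G98,CDGG06}. They solve the resonant limit system and compare its solution with that of \eqref{NSC}. On the cube, Kishimoto and Yoneda \cite{KY18} obtained polynomial bounds for the solution, with a threshold for $|\Omega|$ that is exponential in a power of the size of the data. Cheng and Sakellaris \cite{CS} replaced exact resonances by near resonances, which removes the small divisors. Quantitative criteria for related problems with full viscosity can be found in \cite{Ga15,LLS}.

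Less is known in the periodic case with $\nu=0$. The local theory is due to Paicu \cite{P05}. In \cite{P04} he obtained global solutions under fast rotation for data with zero horizontal average. He assumed an arithmetic condition on the periods, under which the limit system keeps this average equal to zero. Scrobogna \cite{S18} proved an analogous theorem for stratified fluids, under hypotheses of the same kind. To our knowledge, it has remained open whether fast rotation gives global solutions on an arbitrary box, the cube for instance, and for data with arbitrary horizontal average. There are several obstacles.
\begin{enumerate}
\item[(a)] The horizontal average is not damped, and resonant triads can feed it. Errors have to be controlled on $(0,\infty)$ although the solution need not become small.
\item[(b)] High vertical frequencies are not damped either. A direct integration by parts in time loses a vertical derivative.
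\item[(c)] The nonzero values of the resonance function admit no lower bound that is uniform in the periods.
\item[(d)] A comparison with the limit system costs an exponential Gronwall factor.
\end{enumerate}

We answer the question as follows.

\begin{thm}\label{thm:main}
There is an absolute constant $R_0$ with the following property. Assume \eqref{lattice}, and let $0\le\nu\le1$ and $R\ge R_0$. Let $u_0\in H^1(\T;\R^3)$ be divergence-free with mean zero, and suppose that
\[
\|\nabla u_0\|\le R,\qquad |\Omega|\ge R^{3000}.
\]
Then \eqref{NSC} has a global solution $u\in C([0,\infty);L^2)$ such that
\begin{equation}\label{bound}
\sup_{t\ge0}\|\nabla u(t)\|^2+\int_0^\infty\|\nabla_h\nabla u(t)\|^2\,dt\le R^{28}.
\end{equation}
It is unique among the solutions with $u\in L^\infty(0,T;H^1)$ and $\nabla_hu\in L^2(0,T;H^1)$ for all $T<\infty$.

If $\nu=0$, there is moreover a horizontal field $U_\infty(x_3)\in H^1$ such that
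\[
\|u(t)-e^{-\Omega tJ}U_\infty\|\to0\qquad(t\to\infty).
\]
\end{thm}

\begin{rem}
(i) Consider a box with periods at most $2\pi\ell$ and viscosities $0\le\nu_v\le\nu_h$, $\nu_h>0$. After scaling, the condition on the rotation reads
\[
\frac{\ell^2|\Omega|}{\nu_h}\ge\max\Big\{R_0,\ \frac{\ell^2\|\nabla u_0\|}{\nu_h}\Big\}^{3000}.
\]
Neither $\nu_v$ nor the aspect ratios appear. We have made no attempt to optimize the exponents.

(ii) Only the mean over all of $\T$ is assumed to vanish. This is no restriction, since a constant mean is removed by passing to a moving frame \cite{KY18}.

(iii) The theory in \cite{CDGG00,P04,P05} allows rougher data, with $s>1/2$ vertical derivatives and no horizontal derivative in $L^2$. We do not treat that class.
\end{rem}

The proof works with a single functional, the enstrophy plus a large multiple of the enstrophy of the vertically averaged horizontal flow. We split its time derivative according to the size of the resonance function and integrate the rapidly oscillating part by parts. This step, with a threshold tied to the size of the solution, is the basic one in the normal form method of \cite{GKO13,K19}; see also \cite{BIT11}. We apply it to an energy rather than to the equation, as in \cite{CKSTT03,HITW15}. No comparison of solutions is needed, so (d) does not arise.

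The near-resonant part is estimated by counting lattice points, as in \cite{BMN99,CS}. We need a power saving over the counts of those papers. That such a saving leads to polynomial bounds was shown in \cite{KY18} for exact resonances, with the divisor bound. We obtain it for near resonances and all lattices from Jarn\'ik's convexity argument \cite{J26}, which settles (c). For (b), we observe that nearly vertical waves all oscillate at almost the same frequency. The correction can therefore be chosen to be a pointwise quadratic form in $\p_3u_h$, for which the dangerous transport term is an exact derivative up to lower-order terms. Finally, (a) is handled by horizontal translation invariance, which forces every error term to contain two damped factors.

The article is organized as follows. Section~\ref{sec:apriori} sets up the reduction and derives the a priori bound from a list of multilinear estimates. The two main ones are proved in Sections~\ref{sec:res} and~\ref{sec:HL}. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:exist}.

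\section{A priori estimate}\label{sec:apriori}

\subsection{Notation}

All implicit constants are absolute, and $R$ is assumed to be large. By \eqref{lattice}, a ball of radius $r\ge1$ contains $O(r^2)$ points of $\Gamma_h$, and an interval of length $r\ge1$ contains $O(r)$ points of $\Gamma_v$. We fix
\begin{equation}\label{param}
K=R^5,\qquad N=R^{40},\qquad M=N^3,\qquad \delta=M^{-13}.
\end{equation}
Thus $|\Omega|\ge M^{25}$.

Let $\cH$ be the space of smooth, real, divergence-free fields of mean zero. For $v\in\cH$ put
\[
A(v)=\|\nabla v\|,\qquad E(v)=\|\nabla_hv\|,\qquad D(v)^2=\|\nabla_h\nabla v\|^2+\nu\|\p_3\nabla v\|^2 .
\]
We omit the argument when it is clear. We denote by $\bar v$ the average of $v$ in $x_3$ and by $\underline v$ its average in $x_h$, and we set
\[
\tilde v=v-\underline v,\qquad \bar\zeta=\curl_h\bar v_h=\p_1\bar v_2-\p_2\bar v_1 .
\]
Then $\|v\|\le A(v)$, $\underline v_3=0$ and $A(\tilde v)\le D(\tilde v)\le D(v)$.

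We use the helical decomposition \cite{W92}. For $\xi\ne0$, the operator $a\mapsto i\xi\times a$ on $\{a\in\mathbb C^3:\xi\cdot a=0\}$ is Hermitian, with eigenvalues $\lambda=\sigma|\xi|$, $\sigma=\pm$. Let $\hat v(\xi)=\hat v^+(\xi)+\hat v^-(\xi)$ be the corresponding orthogonal splitting, and let $\PP$ be the Leray projection. The operator $\cL v=-\PP(e_3\times v)$ multiplies $\hat v^\sigma(\xi)$ by $i\xi_3/\lambda$. In particular $\cL$ is skew-adjoint, its norm is at most $1$, and
\begin{equation}\label{curlL}
\cL\bar v=0,\qquad \curl\cL v=\p_3v .
\end{equation}
The equation takes the form
\begin{equation}\label{eq:u}
\p_tu=\Omega\cL u+G(u),\qquad G(v)=\Delta_hv+\nu\p_3^2v-\PP(v\cdot\nabla v).
\end{equation}
The Fourier coefficients of $v\otimes v$ are bounded by $\|v\|^2$. Hence the projection onto $\{|\xi|\le r\}$, $r\ge1$, satisfies
\begin{equation}\label{Glow}
\|P_{\le r}G(v)\|\lec r^{5/2}(1+A)A .
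\end{equation}

Two elementary lemmas will be used repeatedly.

\begin{lem}\label{lem:prod}
For functions $f,g$ on $\T$ we have $\|fg\|\lec\|\LR{\nabla}f\|\,\|\LR{\nabla_h}g\|$.
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, it is enough to note that
\[
\sum_{\eta\in\Gamma}\LR{\eta}^{-2}\LR{\xi_h-\eta_h}^{-2}\lec\sum_{\eta_h\in\Gamma_h}\LR{\eta_h}^{-1}\LR{\xi_h-\eta_h}^{-2}\lec1
\]
uniformly in $\xi\in\Gamma$. The last step is H\"older's inequality with exponents $3$ and $3/2$.
\end{proof}

\begin{lem}\label{lem:two}
Let $\cQ$ be a continuous polynomial of degree at most $4$ on $\cH$. Assume that it is invariant under horizontal translations and vanishes on fields independent of $x_h$. If
\[
|\cQ(v)|\le\Lambda(1+A)^2(A+D)^2\qquad\text{for all }v\in\cH,
\]
then $|\cQ(v)|\lec\Lambda(1+A)^2D^2$ for all $v\in\cH$.
\end{lem}

\begin{proof}
Fix $v$. We may assume $0<D<A$, since $D=0$ implies $\tilde v=0$. Put $F(s)=\cQ(\underline v+s\tilde v)$, so that $F(0)=0$. The derivative $F'(0)$ is linear in $\tilde v$ and does not change when $\tilde v$ is translated horizontally. Averaging over these translations gives $F'(0)=0$.

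For $|s|\le s_0:=A/D$, both $A(\underline v+s\tilde v)$ and $D(\underline v+s\tilde v)$ are at most $2A$. Hence $|F(s)|\lec\Lambda(1+A)^2A^2$ on $[-s_0,s_0]$. Since $F$ is a linear combination of $s^2,s^3,s^4$ and $s_0>1$, it follows that $|F(1)|\lec s_0^{-2}\Lambda(1+A)^2A^2$.
\end{proof}

\subsection{Normal form reduction}

Define
\[
Z(v)=A(v)^2+K\|\bar\zeta\|^2 .
\]
This quantity is invariant under the flow of $\cL$. A smooth solution $u$ of \eqref{eq:u} therefore satisfies
\begin{equation}\label{enstrophy}
\frac12\frac{d}{dt}Z(u)+D(u)^2+K\|\nabla_h\bar\zeta\|^2+\cN(u)=0,
\end{equation}
where $\cN=\cN_1+K\cN_2$ and
\begin{align}
\cN_1(v)&=\sum_{i,j,l}\int\p_jv_i\,\p_iv_l\,\p_jv_l=\int(-\Delta v)\cdot(\curl v\times v),\label{N1}\\
\cN_2(v)&=\int\bar\zeta\,\curl_h\dv_h(v_h\otimes v_h).\label{N2}
\end{align}

A \emph{triad} $\tau$ consists of $\xi^1,\xi^2,\xi^3\in\Gamma\setminus\{0\}$ with $\xi^1+\xi^2+\xi^3=0$, together with signs $\sigma_1,\sigma_2,\sigma_3$. We set $\lambda_j=\sigma_j|\xi^j|$ and
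\[
\Phi=\sum_{j=1}^3\frac{\xi^j_3}{\lambda_j},\qquad H=\max_j|\xi^j_h|,\qquad m=\min_j|\xi^j_3|,\qquad L=\max_j|\xi^j| .
\]
At least two of the three modes satisfy $|\xi^j_h|\ge H/2$, and at least two satisfy $|\xi^j|\ge L/2$. By polarization, each $\cN_i$ has a unique expansion
\[
\cN_i(v)=\sum_\tau\fm_i(\tau)[a_1,a_2,a_3],\qquad a_j=\hat v^{\sigma_j}(\xi^j),
\]
in which the trilinear forms $\fm_i(\tau)$ are symmetric under relabelling of the modes. Their norms satisfy
\begin{gather}
|\fm_1|\lec|\xi^1||\xi^2||\xi^3|\sum_{j=1}^3\frac{|\xi^j_h|}{|\xi^j|},\label{m1a}\\
|\fm_1|\lec|\lambda_1-\lambda_2||\lambda_2-\lambda_3||\lambda_3-\lambda_1|,\label{m1b}\\
|\fm_2|\lec H^3,\qquad \fm_2=0\ \text{ unless }m=0.\label{m2}
\end{gather}
For \eqref{m1a}, note that every term of the first expression in \eqref{N1} contains a horizontal derivative, once $\p_3v_3$ is replaced by $-\dv_hv_h$. The second expression has the symbol $\lambda_1^2\lambda_2\det(a_1,a_2,a_3)$. Its symmetrization contains the Vandermonde determinant, which gives \eqref{m1b}. The bound \eqref{m2} is clear from \eqref{N2}. In particular, triads with $H=0$ do not contribute.

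Let $Q=\{\xi:|\xi_h|\le N,\ |\xi_3|\le N\}$. We divide the triads into five classes.
\begin{itemize}
\item $\cT_{2D}$: all three $\xi^j_3$ vanish.
\item $\cT_{HL}$: one mode lies in $Q$, and the other two satisfy $|\xi^j_3|>M$.
\item $\cT_R$: triads outside $\cT_{2D}\cup\cT_{HL}$ with $1\le H\le N$, $m\le N$ and $|\Phi|\le\delta$.
\item $\cT_{NR}$: triads outside $\cT_{2D}\cup\cT_{HL}$ with $1\le H\le N$, $m\le N$ and $|\Phi|>\delta$.
\item $\cT_\infty$: the remaining triads. These have $H>N$, $m>N$ or $H=0$.
\end{itemize}
A triad in $\cT_R\cup\cT_{NR}$ has one mode in $Q$ and another with $|\xi^j_3|\le M$. Hence
\begin{equation}\label{L2M}
L\le2M\qquad\text{on }\cT_R\cup\cT_{NR}.
\end{equation}
We write $\cN=\cN_{2D}+\cN_{HL}+\cN_R+\cN_{NR}+\cN_\infty$ accordingly. Each part is real, because the classes are invariant under $\xi^j\mapsto-\xi^j$.

The non-resonant part is removed by the real cubic form
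\[
\cB_0(v)=\sum_{\tau\in\cT_{NR}}\frac{(\fm_1+K\fm_2)(\tau)[a_1,a_2,a_3]}{i\Phi}.
\]
Writing $d\cB(v)[f]$ for the derivative of $\cB$ at $v$ in the direction $f$, we have
\begin{equation}\label{homol}
d\cB_0(v)[\cL v]=\cN_{NR}(v).
\end{equation}
We do not divide by $\Phi$ on $\cT_{HL}$, where the vertical frequency is unbounded. In Section~\ref{sec:HL} we construct instead a cubic form $\cB_1$, continuous on $H^1$, that solves the analogue of \eqref{homol} approximately. Put
\[
Y=\frac12Z+\frac1\Omega(\cB_0+\cB_1).
\]
Then \eqref{eq:u}, \eqref{enstrophy} and \eqref{homol} give
\begin{equation}\label{NF}
\begin{split}
\frac{d}{dt}Y(u)+D^2+K\|\nabla_h\bar\zeta\|^2
={}&-\cN_{2D}-\cN_\infty-\cN_R+\big(d\cB_1(u)[\cL u]-\cN_{HL}\big)\\
&+\frac1\Omega\,d(\cB_0+\cB_1)(u)[G(u)].
\end{split}
\end{equation}

\subsection{Proof of the a priori bound}

The right-hand side of \eqref{NF} is controlled by the following estimates.

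\begin{prop}\label{prop:multi}
For $v\in\cH$ with $\|v\|\le R$ we have
\begin{align}
|\cN_{2D}(v)|&\le\tfrac18D^2+K\|\nabla_h\bar\zeta\|^2,\label{e:2D}\\
|\cN_\infty(v)|&\lec KN^{-1/2}AD^2,\label{e:inf}\\
|\cN_R(v)|&\lec R^{-3/7}D^2+R^{25}E^2,\label{e:R}\\
|\cB_0(v)|\lec M^{18}A^3,\qquad|d\cB_0(v)[G(v)]|&\lec M^{21}(1+A)^2D^2.\label{e:B0}
\end{align}
Moreover, $\cB_1$ can be chosen so that
\begin{align}
|d\cB_1(v)[\cL v]-\cN_{HL}(v)|&\lec N^{-3/2}(1+A)^2D^2,\label{e:HL}\\
|\cB_1(v)|\lec MA^3,\qquad|d\cB_1(v)[G(v)]|&\lec M^2(1+A)^2D^2.\label{e:B1}
\end{align}
\end{prop}

\begin{prop}\label{prop:apriori}
Under the hypotheses of Theorem~\ref{thm:main}, let $u\in C([0,T);H^1)$ be a solution that is smooth for $t>0$. Then
\begin{equation}\label{apriori}
\sup_{0\le t<T}A(u(t))^2+\int_0^TD(u(t))^2\,dt\lec R^{27}.
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:apriori} assuming Proposition~\ref{prop:multi}]
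The energy identity gives
\begin{equation}\label{energy}
\|u(t)\|^2+2\int_0^tE(u)^2\le R^2 .
\end{equation}
Suppose that $A(u(t))\le R^{14}$ on an interval $[0,T']$. On this interval, \eqref{param} yields
\[
KN^{-1/2}A\le R^{-1},\qquad N^{-3/2}(1+A)^2\lec R^{-32},\qquad |\Omega|^{-1}M^{21}(1+A)^2\le R^{-1},
\]
and also $|\Omega|^{-1}(|\cB_0|+|\cB_1|)\le1$. For large $R$, \eqref{NF} therefore implies
\[
\frac{d}{dt}Y(u)+\frac12D(u)^2\le CR^{25}E(u)^2 .
\]
We integrate, using \eqref{energy} and $Z(u_0)\le2R^7$, and obtain
\[
A(u(t))^2+\int_0^tD(u)^2\le CR^{27}\le\tfrac12R^{28}\qquad(0\le t\le T').
\]
This improves the assumed bound, and \eqref{apriori} follows by continuity.
\end{proof}

\subsection{Proof of the elementary multilinear estimates}

Here we prove \eqref{e:2D}, \eqref{e:inf} and \eqref{e:B0}. For nonnegative sequences we use Young's inequality
\begin{equation}\label{young}
\sum_{\xi^1+\xi^2+\xi^3=0}F_1(\xi^1)F_2(\xi^2)F_3(\xi^3)\le\|F_1\|_{\ell^1}\|F_2\|_{\ell^2}\|F_3\|_{\ell^2}.
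\end{equation}

\begin{proof}[Proof of \eqref{e:2D}]
We have $\cN_{2D}(v)=\cN(\bar v)$. Write $\bar v=(V,\theta)$, where $V$ is a planar divergence-free field. The two-dimensional Euler nonlinearity conserves the enstrophy of $V$, so
\[
\cN(\bar v)=\sum_{i,j\le2}\int\p_jV_i\,\p_i\theta\,\p_j\theta .
\]
Ladyzhenskaya's inequality $\|f\|_{L^4}^2\lec\|f\|\,\|\nabla_hf\|$ for mean-zero $f(x_h)$ holds with an absolute constant. Indeed, it follows by summing the dyadic Bernstein inequalities, which use only \eqref{lattice}. We also have $\|\nabla V\|^2\le R\|\nabla_h\bar\zeta\|$ and $\|\nabla\theta\|^2\le RD$. Hence
\[
|\cN(\bar v)|\lec\|\nabla V\|\,\|\nabla\theta\|\,D\le R\,\|\nabla_h\bar\zeta\|^{1/2}D^{3/2}.
\]
Thus $|\cN(\bar v)|\le\frac18D^2+CR^4\|\nabla_h\bar\zeta\|^2$, and $CR^4\le K$.
\end{proof}

\begin{proof}[Proof of \eqref{e:inf}]
Put $g(\xi)=|\xi||\hat v(\xi)|$. For dyadic $h\ge1$, let $g_h$ be the $\ell^2$ norm of $g$ on $\{h/2\le|\xi_h|<2h\}$. Then $\sum_hh^2g_h^2\lec D^2$. Consider the triads with $h\le H<2h$; two of their modes lie in the set just defined. We have
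\[
\sum_{|\xi_h|<2h}\frac{|\xi_h|^2}{|\xi|^2}\lec h^3,\qquad
\sum_{|\xi_h|<2h,\ |\xi_3|>N}\frac{|\xi_h|^2}{|\xi|^2}\lec\frac{h^4}N,\qquad
\sum_{|\xi_h|<2h}\frac1{|\xi|^2}\lec h,
\]
where the sums run over $\xi\in\Gamma\setminus\{0\}$.

For $\fm_1$ we use \eqref{m1a} and \eqref{young}, putting in $\ell^1$ the factor that carries the weight $|\xi_h|/|\xi|$. The contribution is $O(h^{3/2}Ag_h^2)$. That of the triads with $m>N$ is $O(N^{-1/2}h^2Ag_h^2)$.

For $\fm_2$ we put in $\ell^1$ the mode with the smallest horizontal frequency. By \eqref{m2}, the contribution is $O(h^3\cdot h^{1/2}A\cdot h^{-2}g_h^2)=O(h^{3/2}Ag_h^2)$, and triads with $m>N$ do not contribute.

Since $h^{3/2}\lec N^{-1/2}h^2$ when $H>N$, summation over $h$ gives \eqref{e:inf}.
\end{proof}

\begin{proof}[Proof of \eqref{e:B0}]
By \eqref{L2M}, the symbol of $\cB_0$ is $O(\delta^{-1}KM^3)$, and only $O(M^3)$ frequencies occur. By \eqref{young}, the associated trilinear form on $L^2$ has norm $O(\delta^{-1}KM^{9/2})=O(M^{18})$. This proves the first bound. Together with \eqref{Glow}, it gives for every $v\in\cH$
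\[
|d\cB_0(v)[G(v)]|\lec M^{21}(1+A)A^3 .
\]
This polynomial in $v$ is translation invariant. It vanishes when $v$ is independent of $x_h$, because $H\ge1$ on $\cT_{NR}$. Lemma~\ref{lem:two} now gives the second bound.
\end{proof}

\section{Near-resonant interactions}\label{sec:res}

This section contains the proof of \eqref{e:R}.

\subsection{Reduction to a counting lemma}

The dissipation sees only horizontal frequencies. We first show that, on a near-resonant triad with $m\ne0$, these control the vertical ones.

\begin{lem}\label{lem:shape}
If $\tau\in\cT_R$ and $m\ne0$, then $\min_j|\xi^j|\lec H$ and $mL^2\lec H^3$. In particular $L\lec H^{3/2}$.
\end{lem}

\begin{proof}
We may assume $L>10H$. Label the modes so that $|\xi^1_3|\ge|\xi^2_3|\ge|\xi^3_3|=m$. For $j=1,2$ we then have $|\xi^j_3|\ge L/3$, and so
\[
0\le1-\frac{|\xi^j_3|}{|\xi^j|}\le\frac{|\xi^j_h|^2}{|\xi^j|^2}\le\frac{9H^2}{L^2}<\frac1{10}.
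\]
If the first two terms of $\Phi$ had the same sign, we would have $|\Phi|\ge4/5$. Their signs are therefore opposite. Since $\delta\le L^{-2}$ by \eqref{L2M}, and $H\ge1$, we get
\[
\frac m{|\xi^3|}\le\frac{9H^2}{L^2}+\delta\le\frac{10H^2}{L^2}<\frac1{10}.
\]
It follows that $|\xi^3|\le2H$ and $m\le20H^3/L^2$. The last claim holds because $m\ge1$.
\end{proof}

The next lemma counts near resonances in a horizontal plane.

\begin{lem}\label{lem:count}
Fix $\xi^1\in\Gamma$ with $\xi^1_3\ne0$, a height $z\in\Gamma_v$, and $1\le h\le N$. There are $O(h^{2/3})$ triads in $\cT_R$ with this $\xi^1$, with $\xi^2_3=z$, and with $H<2h$.
\end{lem}

\begin{proof}[Proof of \eqref{e:R} assuming Lemma~\ref{lem:count}]
Suppose that, in some set of triads, each $\xi^1$ occurs at most $n$ times. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\sum F_1(\xi^1)F_2(\xi^2)F_3(\xi^3)\lec n^{1/2}\prod_{j=1}^3\|F_j\|_{\ell^2},
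\end{equation}
the sum being taken over that set. By symmetry we may restrict to triads with $|\xi^2_3|=m$. Then $\xi^1_3\ne0$, since $\cT_R$ is disjoint from $\cT_{2D}$. Let $h,\ell\ge1$ be dyadic.

\textbf{Case 1: $m\ne0$.} Here $\fm_2=0$. Consider the triads with $h\le H<2h$ and $\ell\le L<2\ell$. By Lemma~\ref{lem:shape} and \eqref{m1a},
\[
|\fm_1|\lec h\ell^2,\qquad h/2\le\ell\lec h^{3/2},
\]
and $\xi^2_3$ takes $O(h^3/\ell^2)$ values. By Lemma~\ref{lem:count} we can use \eqref{CS} with $n\lec h^{11/3}/\ell^2$. The contribution of these triads is thus at most $Ch^{17/6}\ell$ times a product of three $\ell^2$ norms.

One mode satisfies both $|\xi^j_h|\ge h/2$ and $|\xi^j|\ge\ell/2$. A second mode satisfies $|\xi^j_h|\ge h/2$. The three norms are therefore bounded, up to constants, by
\[
\min\Big\{\frac D{h\ell},\frac Eh\Big\},\qquad\min\Big\{\frac D{h^2},\frac Eh\Big\},\qquad R .
\]
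So the contribution is $O(R\min\{h^{-1/6}D^2,\,h^{7/3}E^2\})$. For each $h$ there are $O(1+\log h)$ values of $\ell$. We use the first bound for $h>R^{10}$ and the second for $h\le R^{10}$. The sum is $O(R^{-3/7}D^2+R^{25}E^2)$.

\textbf{Case 2: $m=0$, the symbol $\fm_1$.} Now $\xi^2_3=0$ and $\xi^3_3=-\xi^1_3$, so that
\[
\Phi=\xi^1_3\Big(\frac1{\lambda_1}-\frac1{\lambda_3}\Big).
\]
Hence $|\lambda_1-\lambda_3|\le4\delta M^2$, and \eqref{m1b} gives $|\fm_1|\lec\delta M^4$. This is an approximate form of a cancellation found in \cite{BMN97}. Two modes have nonzero horizontal frequency, so by \eqref{young} the contribution is $O(\delta M^{11/2}RE^2)=O(E^2)$.

\textbf{Case 3: $m=0$, the symbol $K\fm_2$.} For $h\le H<2h$ we apply \eqref{CS} with $n\lec h^{2/3}$. By \eqref{m2}, the contribution is at most
\[
CKh^{10/3}R\min\{h^{-4}D^2,\ h^{-2}E^2\}.
\]
Splitting the sum at $h=R^{10}$ again, we obtain $O(R^{-2/3}D^2+R^{20}E^2)$.
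\end{proof}

\subsection{Proof of the counting lemma}

We may assume that at least one such triad exists. Put $c=\xi^1_3/|\xi^1|$, so that $|c|\ge1/(2M)$ by \eqref{L2M}. Let $z'=-\xi^1_3-z$. For $x\in\R^2$ define
\[
P_1(x)=|x|^2+z^2,\qquad P_2(x)=|x+\xi^1_h|^2+z'^2 .
\]
These equal $|\xi^2|^2$ and $|\xi^3|^2$ when $x=\xi^2_h$. As in \cite{BMN99,CS}, we clear the square roots by multiplying over all choices of signs:
\begin{align*}
F(x)&=P_1^2P_2^2\prod_{\pm,\pm}\Big(c\pm\frac z{\sqrt{P_1}}\pm\frac{z'}{\sqrt{P_2}}\Big)\\
&=\big(c^2P_1P_2-z^2P_2-z'^2P_1\big)^2-4z^2z'^2P_1P_2 .
\end{align*}
This is a polynomial of degree $8$ whose top-degree part is $c^4|x|^8$.

For a triad in $\cT_R$, one factor of the product is $\pm\Phi$, and the other three are at most $3$ in modulus. Hence $\xi^2_h$ belongs to the set
\[
S=\{x\in\R^2:|F(x)|\le c^4\rho^8\},\qquad\rho^8=27\delta(2M)^{12}.
\]
We have $\rho\lec N^{-3/8}$, so $\rho\le10^{-4}h^{-1/3}$ for large $R$. It remains to count the points of $\Gamma_h\cap S$ with $|x|<2h$.

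On any line parametrized by arclength, $F/c^4$ is a monic polynomial of degree $8$. The intersection of $S$ with the line is therefore covered by $8$ intervals of length $2\rho$, centred at the real parts of the roots. This has two consequences.
\begin{enumerate}
\item[(i)] Every line contains at most $8$ points of $\Gamma_h\cap S$.
\item[(ii)] Every point of $S$ lies within $16\rho$ of the algebraic curve $\mathcal C=\{F^2=c^8\rho^{16}\}$.
\end{enumerate}

The curve $\mathcal C$ has degree $16$. Its part in $\{|x|\le3h\}$ is a union of $O(1)$ points and $O(1)$ graphs, over intervals in one of the two coordinate axes, of $C^1$ functions $\varphi$ with $|\varphi'|\le1$ and $\varphi'$ monotone. This is a standard consequence of B\'ezout's theorem (compare \cite{BP89}). One cuts each irreducible component that is not a line at its singular points, its inflection points, its points of slope $\pm1$, and its intersections with the boundary circle.

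We now follow Jarn\'ik \cite{J26}. Divide each of these intervals into $O(h^{2/3})$ pieces of length at most $h^{1/3}/10$, on each of which $\varphi'$ varies by at most $h^{-2/3}/10$. The corresponding arc lies within $h^{-1/3}/100$ of a segment of length at most $h^{1/3}/5$. Its $16\rho$-neighbourhood is then contained in a rectangle of area less than $1/100$. The same holds for the neighbourhood of a single point.

By \eqref{lattice}, the covolume of $\Gamma_h$ is at least $\sqrt3/2$. A nondegenerate triangle with vertices in $\Gamma_h$ thus has area at least $\sqrt3/4$. So the points of $\Gamma_h$ in each rectangle are collinear, and by (i) at most $8$ of them lie in $S$. By (ii), the $O(h^{2/3})$ rectangles cover $S\cap\{|x|<2h\}$. This proves Lemma~\ref{lem:count}. \qed

\section{Interactions with high vertical frequencies}\label{sec:HL}

We turn to \eqref{e:HL} and \eqref{e:B1}. Throughout this section $v\in\cH$ is arbitrary. We write $f^{\lo}$ and $f^{\hi}$ for the Fourier projections of $f$ onto $Q$ and onto $\{|\xi_3|>M\}$, and we put
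\[
w=\p_3v_h^{\hi},\qquad\mathbf w=w_1+iw_2 .
\]

\subsection{Construction of the correction}

The part of $\cN_1$ coming from $\cT_{HL}$ is obtained by replacing one factor in the first expression of \eqref{N1} by $v^{\lo}$ and the other two by $v^{\hi}$. Every entry of $\nabla v^{\hi}$ other than those of $w$ is a horizontal derivative or equals $-\dv_hv^{\hi}_h$. Such an entry has $L^2$ norm $O(M^{-1}D)$. Also $\|\nabla v^{\lo}\|_{L^\infty}\lec N^{3/2}A$.

In the corresponding part of $\cN_2$, the low mode must be that of $\bar\zeta$. This part is $O(N^{7/2}M^{-2}A^3)$. Collecting the terms in which both high factors are entries of $w$, we find
\begin{equation}\label{HLmain}
\cN_{HL}(v)=\int\Big(\p_3v^{\lo}_3|w|^2+\sum_{i,l\le2}w_i\,\p_iv^{\lo}_l\,w_l\Big)+O\big(N^{-3/2}A(A+D)^2\big).
\end{equation}
Introduce the complex-linear operator $s[f]=\frac12(\p_1-i\p_2)(f_1-if_2)$. Separating the trace of $\nabla_hv_h^{\lo}$, we can write the integral in \eqref{HLmain} as
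\[
\mathcal S(v)=\int\Big(\frac12\p_3v^{\lo}_3\,|w|^2+\re\big(s[v^{\lo}]\,\mathbf w^2\big)\Big).
\]

The spectrum of $\cL$ on divergence-free fields lies in $i[-1,1]$, so $(\cL-2i)^{-1}$ is a Fourier multiplier of norm at most $1$. We define
\[
\cB_1(v)=\int\Big(\frac12\curl_hv_h^{\lo}\,|w|^2+\re\big(s[(\cL-2i)^{-1}v^{\lo}]\,\mathbf w^2\big)\Big)=\int w\cdot b[v]\,w .
\]
Here $b=b[v]$ is a real \emph{symmetric} $2\times2$ matrix function that depends linearly on $v^{\lo}$. It vanishes if $v$ is independent of $x_h$, and
\begin{equation}\label{b}
\|b\|_{L^\infty}\lec N^{3/2}\|\nabla v^{\lo}\|,\qquad\|b\|_{W^{1,\infty}}\lec N^{5/2}A\le MA .
\end{equation}
This gives the first bound in \eqref{e:B1}.

\begin{proof}[Proof of \eqref{e:HL}]
The horizontal part of $\cL v$ is $-Jv_h-\nabla_h\Delta^{-1}\curl_hv_h$. Hence
\[
\p_3(\cL v)^{\hi}_h=-Jw+r,\qquad\|r\|\le\|\nabla_hv^{\hi}\|\le M^{-1}D .
\]
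Varying $w$ in the direction $-Jw$ leaves $|w|^2$ unchanged, and the derivative of $\mathbf w^2$ in this direction is $-2i\mathbf w^2$. By \eqref{curlL} we also have $\curl_h(\cL v)_h=\p_3v_3$. Therefore
\[
d\cB_1(v)[\cL v]=\mathcal S(v)+2\int r\cdot bw .
\]
By \eqref{HLmain} and \eqref{b},
\[
|d\cB_1(v)[\cL v]-\cN_{HL}(v)|\lec N^{-3/2}A(A+D)^2 .
\]
The polynomial on the left is translation invariant and vanishes on fields independent of $x_h$. Lemma~\ref{lem:two} gives \eqref{e:HL}.
\end{proof}

\subsection{Proof of the quartic estimate}

It remains to prove the second bound in \eqref{e:B1}. The polynomial $d\cB_1(v)[G(v)]$ is translation invariant. It vanishes when $v$ is independent of $x_h$, because then $b[v]=b[G(v)]=0$. By Lemma~\ref{lem:two}, it suffices to show that
\begin{equation}\label{goal}
|d\cB_1(v)[G(v)]|\lec M^2(1+A)^2(A+D)^2 .
\end{equation}

Put $\phi=(bw)^{\hi}$. Then
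\begin{equation}\label{dB1}
\begin{split}
d\cB_1(v)[G(v)]={}&\int w\cdot b[G(v)]\,w+2\int bw\cdot(\Delta_h+\nu\p_3^2)w\\
&-2\int\phi\cdot\p_3\big(\PP(v\cdot\nabla v)\big)_h .
\end{split}
\end{equation}
By \eqref{Glow} and \eqref{b}, the first term is $O(N^5(1+A)A^3)$. After one integration by parts, the second is $O(MA(A+D)^2)$. Both are admissible in \eqref{goal}.

For the third term we use the bounds
\[
\|\phi\|\lec MA^2,\qquad\|\LR{\nabla_h}\phi\|\lec MA(A+D),
\]
and the identity
\begin{equation}\label{split}
\big(\PP(v\cdot\nabla v)\big)_h=\Big[\dv_h(v_h\otimes v_h)-\nabla_h\Delta^{-1}\dv\dv(v\otimes v)\Big]-v_h\dv_hv_h+v_3\p_3v_h .
\end{equation}
The bracket consists of horizontal derivatives of bounded Fourier multipliers applied to $v\otimes v$. By Lemma~\ref{lem:prod}, its contribution is at most
\[
C\|\nabla_h\phi\|\,\|\p_3(v\otimes v)\|\lec MA^2(A+D)^2 .
\]
By the same lemma, the contribution of $v_h\dv_hv_h$ is at most
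\[
C\|\p_3v\|\,\big\||\nabla_hv||\phi|\big\|+C\|\nabla_h\p_3v\|\,\big\||v||\phi|\big\|\lec AD\|\LR{\nabla_h}\phi\|\lec MA^2(A+D)^2 .
\]

The last term of \eqref{split} is the one that threatens to lose a derivative. Write $\p_3v_h=w+w'$ and $bw=\phi+\phi'$, where $w'$ and $\phi'$ have vertical frequencies at most $M$. Then
\[
\int\phi\cdot\p_3(v_3\p_3v_h)=\int bw\cdot\p_3(v_3w)+\int\p_3\phi'\cdot v_3w+\int\phi\cdot\p_3(v_3w').
\]
In the last two integrals, a vertical derivative falling on $\phi'$ or $w'$ costs a factor $M$. Also $\|\LR{\nabla}\p_3v_3\|\lec D$, because $\p_3v_3=-\dv_hv_h$. By Lemma~\ref{lem:prod}, both integrals are $O(M^2A^2(A+D)^2)$.

In the first integral we use the symmetry of $b$:
\[
\int bw\cdot\p_3(v_3w)=\frac12\int\p_3v_3\;w\cdot bw-\frac12\int v_3\;w\cdot(\p_3b)w .
\]
No derivative of $w$ remains. By Lemma~\ref{lem:prod} and \eqref{b}, the right-hand side is at most
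\[
C\|b\|_{W^{1,\infty}}\|w\|\big(\|\p_3v_3\,w\|+\|v_3w\|\big)\lec MA^2(A+D)^2 .
\]
This proves \eqref{goal} and completes the proof of Proposition~\ref{prop:multi}. \qed

\section{Existence and uniqueness of solutions}\label{sec:exist}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Existence for $\nu>0$.} The operator $\Delta_h+\nu\p_3^2$ is elliptic and commutes with the skew-adjoint operator $\cL$. The usual local theory of strong solutions therefore applies; see, e.g., \cite{CDGG06}. It gives a maximal solution $u^\nu\in C([0,T^*);H^1)$, smooth for $t>0$, whose $H^1$ norm blows up at $T^*$ if $T^*<\infty$. By Proposition~\ref{prop:apriori}, $T^*=\infty$ and \eqref{bound} holds.

\textbf{Existence for $\nu=0$.} The bound \eqref{bound} is uniform in $\nu\in(0,1]$. By the equation, $\p_tu^\nu$ is bounded in $L^\infty(0,\infty;H^{-1})$. By the Arzel\`a--Ascoli theorem, a subsequence of $u^\nu$ converges as $\nu\to0$ in $C([0,T];L^2)$ for every $T$. The limit solves \eqref{NSC} with $\nu=0$, and it satisfies \eqref{bound} by weak lower semicontinuity.

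\textbf{Uniqueness.} Let $u,u'$ be two solutions in the stated class with the same data, and put $y=u-u'$. Both have time derivatives in $L^2(0,T;H^{-1})$, so the energy identity for $y$ is valid and gives
\[
\frac12\frac d{dt}\|y\|^2+\|\nabla_hy\|^2\le\|y\|\big(\|y_h\cdot\nabla_hu\|+\|y_3\p_3u\|\big).
\]
As in \cite{CDGG00}, the divergence-free condition gives $\|\LR{\nabla}y_3\|\lec\|\LR{\nabla_h}y\|$. We apply Lemma~\ref{lem:prod} with $f=\nabla_hu$ to the first product and with $f=y_3$ to the second. The right-hand side is then at most
\[
C\|y\|\,\|\LR{\nabla_h}y\|\,\|\LR{\nabla_h}\nabla u\| .
\]
Hence $\frac d{dt}\|y\|^2\lec(1+\|\LR{\nabla_h}\nabla u\|^2)\|y\|^2$, and $y=0$ by Gronwall's inequality.

\textbf{Large-time behaviour for $\nu=0$.} Averaging the equation in $x_h$ and using $\underline u_3=0$, we find
\[
\p_t\underline u_h+\Omega J\underline u_h=-\p_3\,\underline{\tilde u_3\tilde u_h}\,.
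\]
By Lemma~\ref{lem:prod}, the $L^2$ norm of the right-hand side is $O(\|\nabla_h\nabla u\|^2)$, which is integrable in time by \eqref{bound}. So $e^{\Omega tJ}\underline u_h(t)$ converges in $L^2$ to a field $U_\infty$, and $U_\infty\in H^1$ by \eqref{bound}.

The energy identity shows that $\|u(t)\|$ is nonincreasing. Hence $\|\tilde u(t)\|^2=\|u(t)\|^2-\|\underline u(t)\|^2$ has a limit as $t\to\infty$. This quantity is bounded by $\|\nabla_h\nabla u\|^2$ and is thus integrable, so the limit is zero.
\end{proof}

\end{document}
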